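# Intervention Designs and Estimation Rates for Linear Causal Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causal representation learning seeks to recover $d$ latent causal variables from mixtures observed under several interventions. For linear mixtures and stochastic hard interventions, the known identifiability results need $d$ experiments. We characterize the designs that identify the variables, their graph and the unknown intervention targets, for nonparametric mechanisms and generic intervention laws. The least number of experiments is exactly $\lceil\log_2(d+1)\rceil$. For Gaussian models and a budget of $N\gtrsim d^3$ samples, we show that the minimax error over all designs and estimators is of order $(d/N)^{1/4}$, so no design attains the parametric rate. Both results build on a sum-of-squares structure that Hütter and Rigollet used for fully observed cyclic models.

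## 1 Introduction

Causal graphical models presuppose that the variables of a system have been measured. In genomics, imaging and robotics, one often records only mixtures of the variables that interact. *Causal representation learning* asks for the variables together with their graph [SLB+21]. In its basic form, we observe

$$X=GZ,$$

where $Z\in\mathbb R^d$ factorizes along an unknown directed acyclic graph (DAG) and $G$ is an unknown matrix. Every invertible linear image of $Z$ factorizes along a complete DAG, so observational data cannot determine $G$. One therefore collects data from experiments that intervene on some of the latent variables.

The first question is how many experiments are needed. If $Z$ is observed, about $\log_2 d$ suffice [EGS05]. The same order suffices for latent variables if an intervention freezes its targets at constant values, because the data are then confined to a subspace that reveals part of $G$ [BNWR24, LJA26]. A *stochastic* hard intervention instead cuts its targets off from their parents and leaves them random, so that every experiment has full support. In this setting the best results need $d$ experiments, whether these target one variable [SSBU23] or several [VAST24]. The second question is how many samples are needed. Upper bounds are available [AVST24, LJA26], but to our knowledge no minimax rate has been determined.

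Our approach comes from the analysis of observed cyclic models by Hütter and Rigollet [HR19]. They split a perturbation of the precision matrix of an experiment into a linear and a quadratic term. On one diagonal block the linear term vanishes and a Gram matrix remains. Its diagonal entries are sums of squares and cannot cancel, and adding them over a completely separating system of experiments gives a fourth-order curvature bound. For their lower bound, they use antisymmetric perturbations, on which much of the linear term cancels.

A Gram block also appears in our problem. Suppose that $Z$ is Gaussian with precision matrix $L^\top L$, where $L$ is triangular, and that an experiment makes the variables in $\mathcal J$ independent and standard normal. Let $J$ be the coordinate projection onto $\mathcal J$ and $U=I-J$. The precision matrix changes by $J-L^\top JL$, and

$$U(J-L^\top JL)U=-(JLU)^\top(JLU).\tag{1.1}$$

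We draw two consequences from this structure.

- The effects of simultaneous interventions cannot hide one another. This persists for nonparametric mechanisms, with Fisher information in place of precision. It leads to an exact description of the identifying designs, the smallest of which have $\lceil\log_2(d+1)\rceil$ experiments.
- An unknown mixing can absorb the whole linear effect of reversing a weak edge, leaving only terms of the order of (1.1). Fourth-order curvature, which is a preliminary step in [HR19], then governs the problem. The minimax rate is $(d/N)^{1/4}$.

### 1.1 Related work

The closest identifiability result is due to Varıcı, Acartürk, Shanmugam and Tajer [VAST24], whose intervention model we adopt. Under additive noise and a regularity condition, they prove identifiability when the node–experiment incidence matrix has rank $d$. They combine experiments linearly to isolate individual nodes, which cannot be done for all nodes with fewer than $d$ experiments. They also report that a completely separating family of stochastic interventions can fail to identify the model. Theorem 3 shows that, within our assumptions, such a failure requires exceptional intervention laws or the absence of observational data.

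Logarithmic counts are known for more informative data. Bing et al. [BNWR24] use deterministic interventions. Lee, Jin and Aragam [LJA26] assume linear mechanisms, set the targets to zero, and observe two noise scales. The preprint [Log26] obtains the count $\lceil\log_2(d+1)\rceil$ for nonlinear mixtures when the same unit is seen before and after an intervention. Our samples are unpaired and our distributions have full support.

Acartürk et al. [AVST24] give finite-sample upper bounds for single-node interventions. For their deterministic interventions, Lee et al. [LJA26] obtain a rate of order $N^{-1/2}$. Theorem 6 shows that this is impossible, uniformly over models, for stochastic ones. Bi et al. [BGC+26] study the sample complexity of the related problem with independent sources. Fourth-root rates caused by degenerate Fisher information are classical in mixture models [Che95].

We borrow several other ideas. The rank-two form of single-node precision differences is from [SSBU23]. Removing sinks by means of derivatives of the log-density goes back to [RCK+22]. Score differences between environments, and the use of independence under a hard intervention to remove residual mixing, are from the score-based work that includes [VAST24].

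### 1.2 Structure of the paper

Section 2 describes the model. Section 3 contains the identifiability theorems, followed by the lower and upper bounds. Appendix A treats designs that fail to identify. Appendices B–D contain the remaining proofs, and Appendix E collects technical lemmas.

### 1.3 Notation

We write $[d]=\{1,\dots,d\}$, $\mathfrak e_i$ for the $i$th standard basis vector, and $\mathbf 1_P$ for the indicator vector of a set $P$. The Euclidean, operator and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$. The derivative in direction $v$ is $\partial_v$, and $\partial_i=\partial_{\mathfrak e_i}$. The symbols $\lesssim,\gtrsim,\asymp$ hide constants. These are absolute, except in statements about upper bounds and in Appendix D, where they may depend on the parameter $\eta$ of A3. Throughout, $d\ge2$.

## 2 Model and assumptions

If $G$ is tall with full column rank, the observations span its column space and we may pass to coordinates there. We therefore take $G$ to be square and invertible. Let $H=G^{-1}$ have rows $h_i^\top$, so that $Z_i=h_i^\top X$.

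A *design* consists of target sets $\mathcal J_1,\dots,\mathcal J_E\subseteq[d]$. We also have an observational experiment $e=0$ with $\mathcal J_0=\emptyset$, which is not counted in $E$. The *signature* of node $i$ is $\sigma_i=\{e:i\in\mathcal J_e\}$.

**Definition 1** (Separating systems). A design is *separating* if its signatures are nonempty and pairwise distinct. It is *completely separating* if $\sigma_i\not\subseteq\sigma_j$ for all $i\ne j$.

**A1** (Latent model). There are a DAG on $[d]$, positive $C^2$ conditional densities $f_i(z_i\mid z_{{\rm pa}(i)})$ that depend on each of the parents ${\rm pa}(i)$, and positive $C^2$ densities $q_i$ on $\mathbb R$. In experiment $e$, we observe $X=GZ$, where $Z$ has density

$$f^e(z)=\prod_{i\in\mathcal J_e}q_i(z_i)\prod_{i\notin\mathcal J_e}f_i(z_i\mid z_{{\rm pa}(i)}).$$

**Definition 2** (Identifiability). A model is *identifiable* if the following holds for every model satisfying A1 that gives the same law of $X$ in each experiment. After relabeling its nodes, the second model has the same graph and the same targets, and its latent variables are nonzero multiples of $Z_1,\dots,Z_d$.

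**A2** (Regularity). Number the nodes in a causal order and let $\ell_i=\log f_i$, viewed as a function on $\mathbb R^d$. Under the observational expectation $\mathbb E_0$, the variables $\|\nabla\ell_i\|^2$, $\|\nabla^2\ell_i\|_F$ and $(\log q_i)''(Z_i)$ are integrable, and

$$\mathbb E_0[\nabla\ell_i\mid Z_1,\dots,Z_{i-1}]=0,\qquad -\mathbb E_0[\nabla^2\ell_i]=\mathbb E_0[\nabla\ell_i\nabla\ell_i^\top]=:F_i.$$

We set $F=\sum_iF_i$ and $\lambda_i=-\mathbb E_0[(\log q_i)''(Z_i)]$.

**A3** (Gaussian class). For $\eta\in(0,1/4]$, the class $\mathcal M(d,\eta)$ consists of the models $M=(H,L)$ in which $q_i=\mathcal N(0,1)$ and $LZ\sim\mathcal N(0,I)$ in experiment $0$. Here $H$ is any invertible matrix. The matrix $L$ is lower triangular in some order of the nodes, has positive diagonal, and has all its singular values in $[\eta,1-\eta]$.

We comment on the assumptions in turn.

*A1.* As in [HR19, VAST24], node $i$ receives the same law $q_i$ whenever it is targeted. The competing model in Definition 2 may have any graph and any targets, and it need not satisfy A2.

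*A2.* These are the usual Bartlett identities. They hold, for example, for additive Gaussian noise and regression functions with bounded first and second derivatives. If $q_i$ is Gaussian, then $\lambda_i$ is its inverse variance.

*A3.* This assumption is used only for rates. Unit variance for $q_i$ fixes the scale of $Z_i$. The bounds on $L$ say that $Z$ is well conditioned and that interventions reduce variance by a constant factor. We assume no sparsity and no lower bound on edge weights.

Under A3, let $r_i^\top$ be the rows of $LH$. The precision matrix $\Theta^e=(\Sigma^e)^{-1}$ of $X$ in experiment $e$ satisfies

$$\Theta^0=\sum_{i}r_ir_i^\top,\qquad \Theta^e=\Theta^0+\sum_{i\in\mathcal J_e}\Delta_i,\qquad \Delta_i=h_ih_i^\top-r_ir_i^\top.\tag{2.1}$$

We observe $n_e$ independent samples from experiment $e$, and $N=\sum_en_e$. The design and the $n_e$ are fixed in advance. An estimate $\hat H$ is judged by the worst root mean squared error of a recovered variable, after the best relabeling and rescaling:

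$${\rm err}(\hat H,M)=\min_{\pi}\max_{i\in[d]}\min_{c\in\mathbb R}\Big(\mathbb E_0\big(c\,\hat h_{\pi(i)}^\top X-Z_i\big)^2\Big)^{1/2}.$$

Here $\pi$ ranges over permutations and the expectation is over a fresh $X$.

## 3 Main results

### 3.1 Identifiability

**Theorem 3** (Identifying designs). *Fix a design.*

*(i) Suppose that it is separating and that A1 and A2 hold. There is a nonzero polynomial $\Phi$, depending only on $F_1,\dots,F_d$, such that the model is identifiable whenever $\Phi(\lambda_1,\dots,\lambda_d)\neq0$.*

*(ii) Suppose that it is not separating. There is a complete DAG on which no centered linear Gaussian model with centered Gaussian interventions is identifiable.*

The proofs are in Appendices A and B. For Gaussian interventions, part (i) applies to every choice of mechanisms satisfying A2 and Lebesgue-almost every choice of variances. For other laws, multiplying $q_i(z)$ by $e^{-t_iz^2/2}$ and renormalizing adds $t_i$ to $\lambda_i$, so part (i) applies after almost every such perturbation with $t_i>0$. Some exclusion is unavoidable, since an intervention with $q_i=f_i$ at a source changes nothing.

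There are $2^E-1$ nonempty signatures. Hence the least number of experiments that generically identifies every model is

$$E=\lceil\log_2(d+1)\rceil .$$

Careful design is not essential. If each experiment targets each node independently with probability $1/2$, a union bound shows that $E\ge2\log_2(d+1)+\log_2(1/\delta)$ experiments are separating with probability at least $1-\delta$.

For strong interventions, the exceptional set can be removed.

**Theorem 4** (Strong interventions). *Under A1 and A2, suppose that the design is completely separating and that*

$$\min_i\lambda_i>\sqrt{2E}\,\|F\|_{\rm op}.$$

*Then the model is identifiable.*

A completely separating design exists whenever $\binom{E}{\lfloor E/2\rfloor}\ge d$, so $E=(1+o(1))\log_2d$ suffices here as well.

**Remark 5.** At the population level the proof is constructive. For a set $\sigma$ of experiments, consider the directions along which the derivative of the log-density of $X$ is one function for $e\in\sigma$ and one function for $e\notin\sigma$. These form a linear space, and any nonzero element is the column of $G$ belonging to a sink, up to scale. For a smallest design there are at most $2d$ sets $\sigma$ to examine before that sink is removed.

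### 3.2 Lower bounds

Let

$$m=\frac1d\sum_{e}n_e|\mathcal J_e|\le N$$

be the average, over nodes, of the number of samples in which the node is targeted.

**Theorem 6.** *There is an absolute constant $c>0$ such that, for every design and all sample sizes,*

$$\inf_{\hat H}\sup_{M\in\mathcal M(d,\eta)}\mathbb P\Big({\rm err}(\hat H,M)\ge c\,\big(1\wedge d/m\big)^{1/4}\Big)\ge\frac14 .$$

*This holds even if the targets and $\Sigma^0$ are known.*

The proof is in Appendix C. It moves one variable through the causal order while adjusting the mixing, so that the laws of $X$ change only to second order.

### 3.3 Upper bounds

#### 3.3.1 The estimator

We consider two designs. Each has weights $a_{ie}$ for which $\Delta_i=\sum_ea_{ie}\Theta^e$.

The *single-node design* has $\mathcal J_i=\{i\}$ and $n$ samples in each of the experiments $0,\dots,d$. Its nonzero weights are $a_{ii}=1$ and $a_{i0}=-1$. The targets need not be known, since the nodes can be labeled by their experiments.

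For the *parity design*, let $2^r$ be the least power of two exceeding $d$, and choose distinct nonzero $c_1,\dots,c_d\in\mathbb F_2^r$. Index the experiments by $e\in\mathbb F_2^r$ and set

$$\mathcal J_e=\{i:\langle c_i,e\rangle=1\},\qquad a_{ie}=-2^{1-r}(-1)^{\langle c_i,e\rangle}.$$

Orthogonality of characters gives $\sum_ea_{ie}=0$ and $\sum_{e\in\sigma_j}a_{ie}=\mathbb 1\{i=j\}$, as required by (2.1). Given a budget $N$, take $n_0=\lfloor N/2\rfloor$ and $n_e=\lfloor N/2^{r+1}\rfloor$ for $e\ne0$.

Let $\hat\Sigma^e$ be the uncentered sample covariance matrices and $\hat\Delta_i=\sum_ea_{ie}(\hat\Sigma^e)^{-1}$. Write $\|A\|_\ast=\|(\hat\Sigma^0)^{1/2}A(\hat\Sigma^0)^{1/2}\|_{\rm op}$. Let $\hat M=(\hat H,\hat L)$ minimize

$$\mathcal T(M)=\big\|\Theta^0(M)-(\hat\Sigma^0)^{-1}\big\|_\ast\vee\max_i\big\|\Delta_i(M)-\hat\Delta_i\big\|_\ast$$

over $\mathcal M(d,\eta)$, up to an additive error $1/N$.

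#### 3.3.2 Statistical performance

**Theorem 7.** *Let $M\in\mathcal M(d,\eta)$, $\delta\in(0,1)$ and $t=d+\log(1/\delta)$. Each of the following holds with probability at least $1-\delta$.*

*(i) For the single-node design, if $n\gtrsim d^2t$, then ${\rm err}(\hat H,M)\lesssim(t/n)^{1/4}$.*

*(ii) For the parity design, if $N\gtrsim d^2t$, then ${\rm err}(\hat H,M)\lesssim(t/N)^{1/4}$.*

The proof is in Appendix D. The single-node design has $m=n$, so its minimax rate is $(d/n)^{1/4}$ for $n\gtrsim d^3$. Since $m\le N$ for every design, the minimax rate over all designs is $(d/N)^{1/4}$ for $N\gtrsim d^3$. The bounds match without logarithmic factors.

**Remark 8.** The estimator solves a nonconvex problem, and we make no claim about its running time. Both designs in Theorem 7 have of order $d$ experiments, and the estimator for the parity design uses the targets. We do not know whether $O(\log d)$ experiments can attain the optimal rate, nor what the rate is for $N\ll d^3$.

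## Appendix A. Non-identifiability for designs that are not separating

We prove Theorem 3(ii).

Suppose first that $\sigma_i=\emptyset$. Take a complete DAG with $i$ last, and replace $Z_i$ by $Z_i+Z_j$ for some $j\ne i$. The conditional law of the new variable given the others is the same in all experiments. Thus the new variables satisfy A1 with the same targets.

Suppose next that $\sigma_i=\sigma_j$ with $i\neq j$. Take a complete DAG with $i$ and $j$ first. Replace $(Z_i,Z_j)$ by the rotation of $(\sqrt{\lambda_i}Z_i,\sqrt{\lambda_j}Z_j)$ through the angle $\pi/4$. When the two nodes are targeted, the new variables are independent and standard normal. Otherwise they have one fixed bivariate Gaussian law, which factorizes along $i\to j$. All later mechanisms can be rewritten in terms of the new pair, so A1 holds again.

In both cases we adjust $G$ so that $X$ is unchanged. One of the new variables is not a multiple of any $Z_k$, so the model is not identifiable. ∎

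## Appendix B. Proof of identifiability

### B.1 Notation and lemmas

Set

$$\psi_i=\log q_i-\ell_i,\qquad D_i=-\mathbb E_0[\nabla^2\psi_i]=\lambda_i\mathfrak e_i\mathfrak e_i^\top-F_i .$$

Taking gradients and then expectations shows that, for any reals $s_i$,

$$\sum_is_i\,\partial_v\psi_i\equiv0\quad\Longrightarrow\quad\sum_is_iD_iv=0.\tag{B.1}$$

For $v\in\mathbb R^d$, define

$$S(v)=\{i:\ v_i\ne0\ \text{ or }\ \partial_v\ell_i\not\equiv0\}.$$

Since $v^\top F_iv=\mathbb E_0(\partial_v\ell_i)^2$ and $f^0$ is positive, $\partial_v\ell_i\equiv0$ if and only if $v^\top F_iv=0$.

A set $K$ of nodes is *ancestral* if it contains the parents of its elements. The density $f_K^e$ of $Z_K$ is then the product of the factors with $i\in K$. For $v$ supported on $K$,

$$\partial_v\log f^e_K=\partial_v\log f_K^0+\sum_{i\in\mathcal J_e\cap K}\partial_v\psi_i.\tag{B.2}$$

Call such a vector $v\ne0$ *two-valued on $K$* if there are at most two distinct functions among $\partial_v\log f_K^0,\dots,\partial_v\log f_K^E$.

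The first lemma reduces identifiability to a statement about two-valued vectors.

**Lemma 9** (Peeling). *A model is identifiable if it has the following two properties.*

*(a) For every node $s$, $\sigma_s\neq\emptyset$ and $\partial_s\psi_s\not\equiv0$.*

*(b) For every ancestral $K$ and every $v$ that is two-valued on $K$, $|S(v)\cap K|=1$.*

The next two lemmas rule out cancellation between targets. The first is the nonparametric form of (1.1).

**Lemma 10** (Gram block). *If $\min_i\lambda_i>\|F\|_{\rm op}$ and $\sum_{i\in\mathcal J}D_iv=0$, then $\mathcal J\cap S(v)=\emptyset$.*

**Lemma 11** (Signed sums). *There is a nonzero polynomial $\Phi$, depending only on $F_1,\dots,F_d$, with the following property. If $\Phi(\lambda)\ne0$, then for all $A\subseteq[d]$, $s\in\{\pm1\}^A$ and $v\in\mathbb R^d$,*

$$\sum_{i\in A}s_i\,\partial_v\psi_i\equiv0\quad\Longrightarrow\quad A\cap S(v)=\emptyset.$$

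### B.2 Proof of Theorem 3(i)

Take $\Phi$ from Lemma 11. We verify the hypotheses of Lemma 9. Property (a) follows from separation and from Lemma 11 with $A=\{s\}$ and $v=\mathfrak e_s$.

Let $v$ be two-valued on $K$. The set $S(v)\cap K$ contains the support of $v$, so it is nonempty. By (B.2) and Lemma 11, two experiments that give the same function $\partial_v\log f^e_K$ have the same targets within $S(v)\cap K$.

Suppose that this set contains distinct nodes $i$ and $j$. After exchanging them if necessary, there are $e\in\sigma_i\setminus\sigma_j$ and $e'\in\sigma_j$. The experiments $0,e,e'$ meet $\{i,j\}$ in three different sets, so they give three different functions. This contradiction proves (b). ∎

### B.3 Proof of Theorem 4

Complete separation makes every signature nonempty. Property (a) then follows from (B.1) and Lemma 10 with $\mathcal J=\{s\}$ and $v=\mathfrak e_s$.

Let $v$ be two-valued on $K$, and let $\sigma$ be the set of experiments whose function differs from that of experiment $0$. Put

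$$D^e=\sum_{i\in\mathcal J_e\cap K}D_i,\qquad F^e=\sum_{i\in\mathcal J_e\cap K}F_i .$$

By (B.1) and (B.2), $D^ev=0$ for $e\notin\sigma$, and $D^ev$ is the same for all $e\in\sigma$.

**Step 1, $\sigma$ is a signature.** Suppose that $\sigma_k\neq\sigma$ for all $k\in K$. For each such $k$, there are experiments $e\in\sigma_k$ and $e'\notin\sigma_k$ with $D^ev=D^{e'}v$. Indeed, if $\sigma_k\not\subseteq\sigma$, take $e\in\sigma_k\setminus\sigma$ and $e'=0$. Otherwise take $e\in\sigma_k$ and $e'\in\sigma\setminus\sigma_k$.

The $k$th coordinate of this equality reads $\lambda_kv_k=(F^ev)_k-(F^{e'}v)_k$. Since $F^0=0$,

$$\lambda_k^2v_k^2\le2\sum_{e=1}^E(F^ev)_k^2 .$$

Summing over $k\in K$ and using $0\preceq F^e\preceq F$ gives $\min_k\lambda_k^2\le2E\|F\|_{\rm op}^2$, contrary to the hypothesis. Hence $\sigma=\sigma_s$ for some $s\in K$.

**Step 2, the other nodes lie outside $S(v)$.** For $j\in K\setminus\{s\}$, complete separation gives $e\in\sigma_j\setminus\sigma_s$. Then $D^ev=0$, and Lemma 10 gives $j\notin S(v)$. As $v\ne0$, we have $S(v)\cap K=\{s\}$, and Lemma 9 applies. ∎

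### B.4 Proof of Lemma 9

We show by induction on $|K|$ that the marginal model on each ancestral set $K$ is identifiable. The empty set needs no argument.

Let $\tilde Z=TZ_K$ be the latent vector of a competing model, with $T$ invertible. The densities are continuous, so $f_K^e(z)=|\det T|\,\tilde f^e(Tz)$ for all $z$. Choose a sink $u$ of the competing graph and put $v=T^{-1}\mathfrak e_u$. Only the factor of node $u$ in $\tilde f^e$ depends on $\tilde z_u$. Therefore

$$\partial_v\log f^e_K(z)=\begin{cases}(\partial_u\log\tilde q_u)(Tz),&u\in\tilde{\mathcal J}_e,\\(\partial_u\log\tilde f_u)(Tz),&u\notin\tilde{\mathcal J}_e,\end{cases}\tag{B.3}$$

and $v$ is two-valued on $K$. By (b), $S(v)\cap K=\{s\}$ for some $s$. Thus $v$ is a multiple of $\mathfrak e_s$, and no other mechanism in $K$ depends on $z_s$. That is, $s$ is a sink of $K$.

By (a) and (B.2), the left side of (B.3) takes exactly two values, according to whether $s\in\mathcal J_e$. Neither $s$ nor $u$ is targeted in experiment $0$. It follows that $s\in\mathcal J_e$ if and only if $u\in\tilde{\mathcal J}_e$.

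Write $K'=K\setminus\{s\}$. Since $T\mathfrak e_s$ is a multiple of $\mathfrak e_u$,

$$\tilde Z_{-u}=T'Z_{K'},\qquad\tilde Z_u=cZ_s+b^\top Z_{K'},$$

with $T'$ invertible and $c\neq0$. In an experiment $e\in\sigma_s$, both sinks are targeted, so each of $Z_s$ and $\tilde Z_u$ is independent of $Z_{K'}$. The conditional law of $\tilde Z_u$ given $Z_{K'}$ is the law of $cZ_s$ shifted by $b^\top Z_{K'}$. No probability law is invariant under a nonzero shift, so $b^\top Z_{K'}$ is almost surely constant. Since $Z_{K'}$ has a density, $b=0$.

Removing the two sinks leaves models satisfying A1, related by $T'$. By induction, their variables, targets and graphs agree. Finally, $f_s$ and $\tilde f_u$ are both the observational conditional density of the removed variable given the rest, up to rescaling. Hence $s$ and $u$ have the same parents. ∎

### B.5 Proofs of Lemmas 10 and 11

*Proof of Lemma 10.* Write $v=a+b$, with $a$ supported on $\mathcal J$ and $b$ on its complement. Let $D=\sum_{i\in\mathcal J}D_i$. By symmetry of $D$,

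$$0=(a-b)^\top D(a+b)=a^\top Da-b^\top Db\ge\big(\min_i\lambda_i-\|F\|_{\rm op}\big)\|a\|^2+\sum_{i\in\mathcal J}\mathbb E_0(\partial_b\ell_i)^2 .$$

All terms on the right are nonnegative. So $a=0$, and $\partial_v\ell_i\equiv0$ for $i\in\mathcal J$. ∎

*Proof of Lemma 11.* Fix $A\ne\emptyset$ and $s$, and consider the symmetric matrix

$$W(\lambda)=\sum_{i\in A}s_i(\lambda_i\mathfrak e_i\mathfrak e_i^\top-F_i),\qquad\lambda\in\mathbb R^d.$$

Choose a minor of largest size that is not identically zero in $\lambda$. Let $\Phi$ be the product of these minors over all $(A,s)$. If $\Phi(\lambda)\neq0$, then $W=W(\lambda)$ has the largest rank attained over $\mathbb R^d$.

Suppose that $\sum_{i\in A}s_i\partial_v\psi_i\equiv0$. Then $Wv=0$ by (B.1). If $v_i\ne0$ for some $i\in A$, then $\mathfrak e_i$ is outside the range of $W$. Consequently, the kernel of $W+\mathfrak e_i\mathfrak e_i^\top=W(\lambda+s_i\mathfrak e_i)$ is $\ker W\cap\mathfrak e_i^\perp$. This is a proper subspace of $\ker W$, contradicting maximality of the rank.

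Thus $v$ vanishes on $A$, and the hypothesis becomes $\sum_{i\in A}s_i\partial_v\ell_i\equiv0$. By A2, the variables $\partial_v\ell_i(Z)$ are martingale differences in the causal order. Hence

$$0=\mathbb E_0\Big(\sum_{i\in A}s_i\partial_v\ell_i\Big)^2=\sum_{i\in A}\mathbb E_0(\partial_v\ell_i)^2,$$

and every $\partial_v\ell_i$ with $i\in A$ vanishes identically. ∎

## Appendix C. Proof of lower bounds

### C.1 Proof of Theorem 6

The following lemma builds models whose laws depend on the causal order only through quadratic terms.

**Lemma 12.** *Let $\xi_1,\dots,\xi_d$ be linearly independent unit vectors, and fix an order of $[d]$. Apply Gram–Schmidt in this order to write $\xi_i=\alpha_i(r_i+g_i)$, where the $r_i$ are orthonormal, $\alpha_i>0$, and $g_i$ lies in the span of the earlier vectors. Put $h_i=2r_i+\frac32g_i$. If $\sum_i\|g_i\|^2\le1/9$, these vectors define a model in $\mathcal M(d,1/4)$ with $\Theta^0=I$, with $\Theta^e\succeq I/4$ for every target set, and with*

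$$\|\Delta_i-3\xi_i\xi_i^\top\|_F\le4\|g_i\|^2 .$$

**Hypotheses.** Let $m_i=\sum_{e\in\sigma_i}n_e$, so that $m$ is the average of the $m_i$. Relabel the nodes so that $m_d\le m$. Set

$$k=d-1,\qquad b=c_0(1\wedge d/m)^{1/4},\qquad\beta=b/\sqrt k,$$

where $c_0\le1/8$ is a small absolute constant. Define

$$\xi_j=\mathfrak e_j\quad(j\le k),\qquad\xi_d=\frac{\mathfrak e_d+\beta\mathbf 1_{[k]}}{\sqrt{1+b^2}} .$$

For $P\subseteq[k]$, order the nodes by listing $P$, then $d$, then the rest.

For $j\in P$, we have $g_j=0$. With $\nu_P=(1+\beta^2(k-|P|))^{1/2}$,

$$r_d=\frac{\mathfrak e_d+\beta\mathbf 1_{[k]\setminus P}}{\nu_P},\qquad g_d=\frac{\beta\mathbf 1_P}{\nu_P},\qquad\|g_d\|\le b .$$

For $j\in[k]\setminus P$, let $Q\subseteq[k]$ be the set of nodes other than $d$ that precede $j$. The projection of $\mathfrak e_j$ onto the span of the earlier vectors is $\beta w/\|w\|^2$, where $w=\mathfrak e_d+\beta\mathbf 1_{[k]\setminus Q}$. Its norm is at most $\beta$, so $\|g_j\|\le2\beta$.

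Therefore $\sum_i\|g_i\|^2\le5b^2<1/9$, and Lemma 12 gives a model $M_P\in\mathcal M(d,1/4)\subseteq\mathcal M(d,\eta)$.

**Divergence.** The vectors $\xi_i$ do not depend on $P$. By (2.1) and Lemma 12,

$$\|\Theta^e(M_P)-\Theta^e(M_{P'})\|_F\le8b^2\,\mathbb 1\{d\in\mathcal J_e\}+32b^2\,\frac{|\mathcal J_e\cap[k]|}{k}.$$

The last fraction is at most one, so its square is at most itself. By Lemma 16, the divergence between the laws of the full data satisfies

$$\mathsf{KL}(\mathbb P_P\,\|\,\mathbb P_{P'})\lesssim b^4\Big(m_d+\frac1k\sum_{j\le k}m_j\Big)\lesssim b^4m\le c_0^4\,d.\tag{C.1}$$

**Separation.** Let $\operatorname{sn}(x,y)$ be the sine of the angle between the lines spanned by $x$ and $y$. It is a metric on lines, being the operator norm of the difference of their projections. We have

$$h_d^P=\frac2{\nu_P}\zeta_P,\qquad\zeta_P=\mathfrak e_d+\beta\mathbf 1_{[k]}-\frac\beta4\mathbf 1_P .$$

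Each $\zeta_P$ has last coordinate $1$ and squared norm at most $1+b^2$. In Lagrange's identity, keep only the $2\times2$ minors involving the last coordinate. If $|P\triangle P'|\ge k/8$, this gives

$$\operatorname{sn}(h_d^P,h_d^{P'})\ge\frac{\|\zeta_P-\zeta_{P'}\|}{1+b^2}=\frac{\beta\sqrt{|P\triangle P'|}}{4(1+b^2)}\ge\frac b{12}.$$

For $j\le k$, we have $h_j^{P'}=2\mathfrak e_j/\alpha_j-g_j/2$ and $\|h_j^{P'}\|\ge2$. Hence $\operatorname{sn}(h_j^{P'},\mathfrak e_j)\le\beta/2$. Also $\operatorname{sn}(h_d^P,\mathfrak e_j)\ge\sqrt{1-\beta^2}$, so $\operatorname{sn}(h_d^P,h_j^{P'})\ge1/2$.

Since $\Sigma^0=I$ and $\|h_i^P\|\ge2$, the inequality ${\rm err}(\hat H,M_P)<b/12$ gives a bijection between the rows of $\hat H$ and the $h_i^P$ in which all sines are below $b/24$. If it held for both $P$ and $P'$, some $h_i^{P'}$ would be at distance less than $b/12$ from $h_d^P$. We have just excluded this. Thus any estimator yields a test among sets with pairwise $|P\triangle P'|\ge k/8$, and the test is correct whenever the error is below $b/12$.

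**Conclusion.** If $k\ge8$, Lemma 18 provides $V\ge2^{k/8}+1\ge3$ such sets. For small $c_0$, the divergences in (C.1) are at most $\frac1{10}\log V$. Every test then errs with probability at least $\frac9{10}-\frac{\log2}{\log3}>\frac14$ under some hypothesis.

If $k<8$, use $P=\emptyset$ and $P'=[k]$. For small $c_0$ the divergence is at most $1/2$, and the two-point bound of Lemma 18 gives $1/4$. ∎

### C.2 Proof of Lemma 12

Let $H$ and $R$ have rows $h_i^\top$ and $r_i^\top$. Then $R$ is orthogonal and $\|H-2R\|_{\rm op}\le1/2$. Put $L=RH^{-1}$. Its singular values lie in $[2/5,2/3]$. Its inverse has entries $\langle h_i,r_j\rangle$, so it is triangular in the chosen order, with diagonal entries $2$. Thus $(H,L)\in\mathcal M(d,1/4)$ and $\Theta^0=R^\top R=I$.

If $J$ is the projection onto the targets and $U=I-J$, then $\Theta^e=A^\top A$ with $A=JH+UR$. This matrix is within $1/2$ of $(2J+U)R$ in operator norm, so $\Theta^e\succeq I/4$.

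Finally, $\alpha_i^{-2}=1+\|g_i\|^2$, and expanding $h_ih_i^\top$ gives

$$\Delta_i=3(r_i+g_i)(r_i+g_i)^\top-\tfrac34g_ig_i^\top=3\xi_i\xi_i^\top+3\|g_i\|^2\xi_i\xi_i^\top-\tfrac34g_ig_i^\top .\qquad∎$$

## Appendix D. Proof of upper bounds

### D.1 Notation and lemmas

The class, the criterion $\mathcal T$ and the loss are invariant under a simultaneous linear change of the coordinates of $X$. We may therefore assume that the true model has $\Theta^0=I$. The root mean square of $a^\top X$ in experiment $0$ is then $\|a\|$.

The first lemma isolates the Gram term of $\Delta_i$. For a model with $\Theta^0=I$, fix a causal order and use the following notation:

- $P_i$ is the set of nodes preceding $i$;
- $\xi_i$ is a unit top eigenvector of $\Delta_i$, of either sign, and $\mu_i$ is its eigenvalue;
- $\Xi$ is the matrix with columns $\xi_i$;
- $p_i$ is the projection of $\xi_i$ onto ${\rm span}(\xi_j:j\in P_i)$.

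**Lemma 13** (Structure). *For such a model in $\mathcal M(d,\eta)$, all singular values of $\Xi$ are $\asymp1$, and $\mu_i\asymp1$. The vector $\xi_i-p_i$ is parallel to $r_i$ and has norm $\asymp1$. Moreover, for some $\gamma_i\asymp1$,*

$$\Delta_i=\mu_i\xi_i\xi_i^\top-y_iy_i^\top,\qquad y_i=\gamma_i\big(p_i-\langle p_i,\xi_i\rangle\xi_i\big).$$

The second lemma plays the role of the fourth-order curvature bound of [HR19].

**Lemma 14** (Stability). *Let $M,\tilde M\in\mathcal M(d,\eta)$ with $\Theta^0=I$. Suppose that $\|\tilde\Theta^0-I\|_{\rm op}\le\varepsilon$ and $\max_i\|\tilde\Delta_i-\Delta_i\|_{\rm op}\le\varepsilon$, where $\varepsilon\le1/2$. Then*

$$\max_i\min_\pm\|\tilde h_i\pm h_i\|\lesssim\sqrt\varepsilon+\sqrt d\,\varepsilon .$$

The third controls the stochastic error. Let $\varepsilon_\ast=\sqrt{t/n}$ for the single-node design and $\varepsilon_\ast=\sqrt{t/N}$ for the parity design.

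**Lemma 15** (Stochastic error). *Under the assumptions of Theorem 7, with probability at least $1-\delta$,*

$$\|(\hat\Sigma^0)^{-1}-I\|_{\rm op}\vee\max_i\|\hat\Delta_i-\Delta_i\|_{\rm op}\lesssim\varepsilon_\ast .$$

### D.2 Proof of Theorem 7

Work on the event of Lemma 15. The sample size assumption makes $d\varepsilon_\ast$ smaller than any prescribed constant. In particular, $\|\cdot\|_\ast$ and $\|\cdot\|_{\rm op}$ agree within a factor of two. Hence $\mathcal T(M)\lesssim\varepsilon_\ast$, and

$$\mathcal T(\hat M)\le\mathcal T(M)+1/N\lesssim\varepsilon_\ast .$$

By the triangle inequality, $\tilde M=\hat M$ satisfies the hypotheses of Lemma 14 with $\varepsilon\asymp\varepsilon_\ast$. Since $d\varepsilon_\ast\le1$,

$${\rm err}(\hat H,M)\lesssim\sqrt{\varepsilon_\ast}+\sqrt d\,\varepsilon_\ast\le2\sqrt{\varepsilon_\ast}.\qquad∎$$

### D.3 Proof of Lemma 13

The matrix $R=LH$ is orthogonal, so the singular values of $H=L^{-1}R$ lie in $[(1-\eta)^{-1},\eta^{-1}]$. Also, $h_i$ is $\kappa_ir_i$ plus a combination of the $r_j$ with $j\in P_i$, where $\kappa_i=1/L_{ii}\ge(1-\eta)^{-1}$. Consequently,

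$$2\eta\le\kappa_i^2-1=r_i^\top\Delta_ir_i\le\mu_i\le\|h_i\|^2\le\eta^{-2}.$$

The eigenvector equation is $\mu_i\xi_i=\langle h_i,\xi_i\rangle h_i-\langle r_i,\xi_i\rangle r_i$. Its inner product with $r_i$ gives $(1+\mu_i)\langle r_i,\xi_i\rangle=\kappa_i\langle h_i,\xi_i\rangle$. Therefore $\xi_i$ is parallel to $h_i-\theta_ir_i$, where

$$0<\theta_i=\frac{\kappa_i}{1+\mu_i}\le\frac1{\kappa_i}\le1-\eta .$$

The singular values of $H-{\rm diag}(\theta)R$ lie between $(1-\eta)^{-1}-(1-\eta)\ge\eta$ and $\eta^{-1}+1$. The norms of its rows lie in the same range. Normalizing the rows proves the claim about $\Xi$.

Since $\kappa_i>\theta_i$, triangularity gives ${\rm span}(\xi_j:j\in P_i)={\rm span}(r_j:j\in P_i)$. Hence $\xi_i-p_i=\pm\alpha_ir_i$, where $\alpha_i$ lies between the least singular value of $\Xi$ and $1$.

Let $\Pi=I-\xi_i\xi_i^\top$. Then $\Pi h_i=\theta_i\Pi r_i$ and $\Pi r_i=\mp\Pi p_i/\alpha_i$, so

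$$\Delta_i-\mu_i\xi_i\xi_i^\top=\Pi\Delta_i\Pi=-\frac{1-\theta_i^2}{\alpha_i^2}(\Pi p_i)(\Pi p_i)^\top .$$

Take $\gamma_i=\sqrt{1-\theta_i^2}/\alpha_i$. ∎

### D.4 Proof of Lemma 14

Replace $\tilde H$ by $\tilde H(\tilde\Theta^0)^{-1/2}$. This keeps $\tilde M$ in the class and changes each $\tilde h_i$ and $\tilde\Delta_i$ by $O(\varepsilon)$. We may thus assume $\tilde\Theta^0=I$ and apply Lemma 13 to both models. Put $\rho=\sqrt\varepsilon+\sqrt d\,\varepsilon$.

**Step 1, spectral data.** The top eigenvalue of $\Delta_i$ is $\gtrsim1$ and the others are nonpositive. By Lemma 19, we can choose signs so that $\|\tilde\xi_i-\xi_i\|\lesssim\varepsilon$. Also $|\tilde\mu_i-\mu_i|\lesssim\varepsilon$. Both $\Xi$ and $\tilde\Xi$ are well conditioned, so

$$\|\tilde\Xi-\Xi\|_{\rm op}+\|\tilde\Xi^{-1}-\Xi^{-1}\|_{\rm op}\lesssim\sqrt d\,\varepsilon.\tag{D.1}$$

Subtracting the top eigencomponents gives $\|\tilde y_i\tilde y_i^\top-y_iy_i^\top\|_{\rm op}\lesssim\varepsilon$. By Lemma 17, $\|\tilde y_i-sy_i\|\lesssim\sqrt\varepsilon$ for some sign $s$.

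**Step 2, common predecessors.** We use acyclicity of both models to get around the unknown sign. Fix $i$ and write $p_i=\Xi a$ and $\tilde p_i=\tilde\Xi\tilde a$, with $a$ supported on $P_i$ and $\tilde a$ on $\tilde P_i$. Neither set contains $i$.

Outside coordinate $i$, the vector $\Xi^{-1}y_i$ equals $\gamma_ia$, and $\tilde\Xi^{-1}\tilde y_i$ equals $\tilde\gamma_i\tilde a$. Since $\|y_i\|\lesssim1$, Step 1 gives

$$\|\tilde\gamma_i\tilde a-s\gamma_ia\|\lesssim\rho .$$

It follows that the restrictions of $a$ and $\tilde a$ to the complement of $Q=P_i\cap\tilde P_i$ have norm $\lesssim\rho$.

Let $\Pi_Q$ and $\tilde\Pi_Q$ be the projections onto the spans of the columns of $\Xi$ and $\tilde\Xi$ indexed by $Q$. We have shown that $\|p_i-\Pi_Qp_i\|\lesssim\rho$. As $Q\subseteq P_i$, we also have $\Pi_Qp_i=\Pi_Q\xi_i$. The same holds for the second model, so

$$\|p_i-\Pi_Q\xi_i\|+\|\tilde p_i-\tilde\Pi_Q\tilde\xi_i\|\lesssim\rho .$$

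The formula $\Pi_Q=\Xi_Q(\Xi_Q^\top\Xi_Q)^{-1}\Xi_Q^\top$ and (D.1) give $\|\tilde\Pi_Q-\Pi_Q\|_{\rm op}\lesssim\sqrt d\,\varepsilon$. Hence $\|\tilde p_i-p_i\|\lesssim\rho$.

**Step 3, the latent variables.** The matrix $r_ir_i^\top$ is the projection onto the line spanned by $\xi_i-p_i$, a vector of norm $\asymp1$. Thus $\|\tilde r_i\tilde r_i^\top-r_ir_i^\top\|_{\rm op}\lesssim\rho$. Since $h_ih_i^\top=\Delta_i+r_ir_i^\top$, we obtain $\|\tilde h_i\tilde h_i^\top-h_ih_i^\top\|_{\rm op}\lesssim\rho$. Lemma 17 and $\|h_i\|\ge1$ complete the proof. ∎

### D.5 Proof of Lemma 15

By (2.1), $\|\Theta^e\|_{\rm op}\le1+\eta^{-2}$. Put $V_e=(\Theta^e)^{1/2}\hat\Sigma^e(\Theta^e)^{1/2}-I$. For each fixed unit vector $v$, the variable $v^\top V_ev$ is an average of $n_e$ independent centered $\chi^2_1$ variables, and different experiments are independent.

There are at most $2d$ experiments, and each has $n_e\gtrsim t$. Apply Lemma 20 with a union bound over the net, the experiments and the nodes. With probability at least $1-\delta$, for all $e$ and $i$,

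$$\|V_e\|_{\rm op}\lesssim\sqrt{t/n_e},\qquad\Big\|\sum_ea_{ie}(\Theta^e)^{1/2}V_e(\Theta^e)^{1/2}\Big\|_{\rm op}\lesssim\Big(t\sum_e\frac{a_{ie}^2}{n_e}\Big)^{1/2}+t\max_e\frac{|a_{ie}|}{n_e}.$$

The sample size assumption ensures $\|V_e\|_{\rm op}\le1/2$. Hence $\|(I+V_e)^{-1}-I+V_e\|_{\rm op}\le2\|V_e\|_{\rm op}^2$. Since $(\hat\Sigma^e)^{-1}=(\Theta^e)^{1/2}(I+V_e)^{-1}(\Theta^e)^{1/2}$,

$$\|\hat\Delta_i-\Delta_i\|_{\rm op}\lesssim\Big(t\sum_e\frac{a_{ie}^2}{n_e}\Big)^{1/2}+t\sum_e\frac{|a_{ie}|}{n_e}.$$

For the single-node design, the right side is $\lesssim\sqrt{t/n}$. For the parity design, $n_e\ge N/2^{r+2}$ and $2^r\le2d$, so it is $\lesssim\sqrt{t/N}+td/N$. This is $\lesssim\sqrt{t/N}$ because $N\gtrsim d^2t$. The bound on $(\hat\Sigma^0)^{-1}$ follows from that on $V_0$. ∎

## Appendix E. Technical lemmas

**Lemma 16.** *If $\Theta,\Theta'\succeq I/4$, then $\mathsf{KL}\big(\mathcal N(0,\Theta^{-1})\,\|\,\mathcal N(0,\Theta'^{-1})\big)\le4\|\Theta-\Theta'\|_F^2$.*

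*Proof.* As in [HR19], a second-order Taylor expansion of $\log\det$ shows that the divergence equals $\frac14\|\bar\Theta^{-1/2}(\Theta'-\Theta)\bar\Theta^{-1/2}\|_F^2$ for some $\bar\Theta$ between $\Theta$ and $\Theta'$. This matrix satisfies $\bar\Theta\succeq I/4$. ∎

**Lemma 17.** *If $\langle a,b\rangle\ge0$, then $\|a-b\|\,(\|a-b\|\vee\|a\|)\le2\|aa^\top-bb^\top\|_{\rm op}$.*

*Proof.* With $x=a-b$ and $y=a+b$, we have $aa^\top-bb^\top=\frac12(xy^\top+yx^\top)$. Its operator norm is $\frac12(|\langle x,y\rangle|+\|x\|\|y\|)$, and $\|y\|\ge\|x\|\vee\|a\|$. ∎

**Lemma 18** (Packing and testing, [Tsy09, Chapter 2]). *For $k\ge8$, there are at least $2^{k/8}+1$ subsets of $[k]$ whose pairwise symmetric differences have size at least $k/8$. If $V\ge2$ distributions have pairwise Kullback–Leibler divergences at most $\kappa$, every test has maximal error probability at least $1-(\kappa+\log2)/\log V$. For $V=2$, this probability is also at least $(1-\sqrt{\kappa/2})/2$.*

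**Lemma 19** (Davis–Kahan, [YWS15]). *Let $A$ and $\tilde A$ be symmetric, and suppose that the top eigenvalue of $A$ exceeds the next by $g>0$. Unit top eigenvectors $\xi,\tilde\xi$ with $\langle\xi,\tilde\xi\rangle\ge0$ satisfy $\|\tilde\xi-\xi\|\le2^{3/2}\|\tilde A-A\|_{\rm op}/g$.*

**Lemma 20** (Bernstein's inequality and nets, [Ver18, Chapters 2 and 4]). *For independent standard normal $\gamma_j$, reals $w_j$ and $u>0$, with probability at least $1-2e^{-u}$,*

$$\Big|\sum_jw_j(\gamma_j^2-1)\Big|\lesssim\|w\|\sqrt u+u\max_j|w_j| .$$

*Moreover, there is a set $\mathcal V$ of at most $9^d$ unit vectors such that $\|A\|_{\rm op}\le2\max_{v\in\mathcal V}|v^\top Av|$ for every symmetric $d\times d$ matrix $A$.*
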